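\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\radm}{\mathrm{rad}^{\mathrm{m}}}
\newcommand{\radw}{\mathrm{rad}^{\mathrm{w}}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}

\title{Four Curves are Hard:\\ The Complexity of the Mean Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mean curve of $k$ polygonal curves is a curve whose largest Fr\'echet distance to them is as small as possible. For the weak Fr\'echet distance, Har-Peled and Raichel computed one in $O(n^k)$ time. They asked whether the usual, monotone, distance can also be handled efficiently.

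We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$. The monotone problem is NP-hard for \emph{four} curves in the plane, two of which are segments. Four is the threshold: for three curves, the decision problem takes polynomial time on the real RAM.

We also settle the complexity of the weak problem. Any input curve is a $2$-approximate mean. We show that any better factor is PSPACE-hard to achieve in the plane, even for $O(1)$-packed curves. For fixed $k$, a better factor requires $n^{k-o(1)}$ time under SETH, and unconditionally it may require a curve with $\Omega((n/\log n)^k)$ vertices.
\end{abstract}

\section{Introduction}

Suppose that $k$ dogs each follow a given curve, and their owner, who may walk anywhere, wants the longest leash to be as short as possible. The best route for the owner is a \emph{mean curve}. It is the center of a smallest ball that encloses the given curves under the Fr\'echet distance, and so it is a basic way to summarize a set of trajectories. In the \emph{monotone} version nobody may walk backwards. In the \emph{weak} version everybody may.

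This paper determines how hard the two versions are. They differ in an unexpected way. The weak version is polynomial for every fixed $k$, while the monotone version is already NP-hard for $k=4$.

\paragraph{Previous Work.}
For two curves with $n$ edges, the problem amounts to computing their Fr\'echet distance, which takes $O(n^2\log n)$ time \cite{AG95}. Under the Strong Exponential Time Hypothesis (SETH) the exponent is optimal \cite{Bri14}. This remains true for the weak distance in the plane, and for approximation factors below $3$ \cite{BOS19}.

Dumitrescu and Rote \cite{DR04} studied the motion of $k$ agents along $k$ curves that minimizes the largest pairwise distance, and obtained a $2$-approximation from the distances between pairs of curves. Buchin \emph{et al.}~\cite{BBK16} proved an $n^{k-o(1)}$ lower bound, under SETH, for the discrete monotone version of that problem.

Har-Peled and Raichel \cite{HR14} treated $k$ agents moving in $k$ complexes, with any cost that is convex on the cells of the product complex. In particular, they computed the weak mean curve in $O(n^k)$ time, and a $(1+\eps)$-approximation for $c$-packed curves in $O((c/\eps)^{k-1}n\log n)$ time. Their paper ends with two issues. One is the open problem of handling monotonicity for $k>2$ curves. The other is the exponential dependence on $k$.

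The monotone mean has since been shown to be NP-hard when $k$ is part of the input \cite{BDG19}. There are related hardness results for median curves \cite{BDS20} and for middle curves \cite{BFK20}. These reductions use an unbounded number of curves, so they are consistent with an $n^{O(k)}$ time algorithm. They do not address the weak distance.

\paragraph{Our Contribution.}
We resolve both issues. All the lower bounds hold in the Euclidean plane.
\medskip
\begin{compactenum}[(A)]
\item \textbf{Monotonicity is hard for four curves.} The monotone mean of four curves is NP-hard to compute (Theorem~\ref{thm:four}). Thus no running time of the form $n^{f(k)}$ is possible unless $\mathrm{P}=\mathrm{NP}$, although the free space has only polynomially many cells and is convex in each of them.

\item \textbf{The limits of this hardness.} For three curves, the decision problem can be solved in $O(n^5)$ expected time on the real RAM (Theorem~\ref{thm:three}). Our reduction uses numbers written in binary, and for each fixed $k$ there is a fully polynomial approximation scheme (Lemma~\ref{lem:apx}).

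\item \textbf{The exponent $k$ is optimal for the weak mean.} For every fixed $k\ge2$, a curve that approximates the weak mean within a factor below $2$ may need $\Omega((n/\log n)^k)$ vertices (Theorem~\ref{thm:size}). Under SETH, approximating just the optimal value within such a factor takes $n^{k-o(1)}$ time (Theorem~\ref{thm:seth}).

\item \textbf{The weak problem is PSPACE-complete.} For unbounded $k$, every factor below $2$ is PSPACE-hard, even for $81$-packed curves (Theorem~\ref{thm:pspace}). Factor $2$ takes only $O(kn^2)$ time.
\end{compactenum}
\medskip

The idea behind (A) is that an agent on an edge stores a number that can only grow. Two agents serve as counters. The other two take turns running laps, and the geometry forces whoever runs lap $i$ first to add the $i$th input number to its own counter. Storing subset sums as positions on an edge goes back to the hardness proof for the Fr\'echet distance with shortcuts \cite{BDS14}. There, the choices are made by the shortcuts. Here the curves are fixed, and the only discrete choice is the order in which vertices are passed.

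Results (C) and (D) follow from a single construction. It shows that $k$ planar curves can simulate connectivity in any subset of a $k$-dimensional grid that is described by a short formula.

\paragraph{Organization.}
Section~\ref{sec:prelim} relates mean curves to motions of $k$ agents. Section~\ref{sec:four} proves hardness for four curves, and Section~\ref{sec:algs} gives the complementary algorithms. Section~\ref{sec:sim} describes the simulation for the weak distance, and Section~\ref{sec:apps} applies it. Two routine proofs are deferred to the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Distances and Mean Curves}

A curve is a continuous map from $[0,1]$ to $\R^d$, where $d$ is a constant. A \emphi{reparameterization} is a continuous map $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$. The \emphi{weak Fr\'echet distance} of $\pi$ and $\sigma$ is the infimum of $\max_t\|\pi(f(t))-\sigma(g(t))\|$ over all reparameterizations $f$ and $g$. Allowing only nondecreasing $f$ and $g$ gives the \emphi{monotone Fr\'echet distance}.

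Let $\pi_1,\dots,\pi_k$ be polygonal curves with at most $n$ edges each. Their \emphi{weak radius} $\radw$ is the infimum, over all curves $\sigma$, of the largest weak distance from $\sigma$ to a curve $\pi_i$. The \emphi{monotone radius} $\radm$ is defined likewise. A curve attaining the infimum is a \emphi{mean curve}.

\subsection{Motions}

A \emphi{motion} is a tuple of reparameterizations $f_1,\dots,f_k$, which places agent $i$ at $\pi_i(f_i(t))$ at time $t$. It is \emphi{monotone} if every $f_i$ is nondecreasing. The \emphi{radius} of a configuration of the agents is the radius of its smallest enclosing ball. The radius of a motion is the largest radius of its configurations.

A motion is a path in the product of the parameter intervals. This product is divided into boxes, called \emphi{cells}, one for each choice of an edge from every curve. The radius is a convex function on each cell \cite{HR14}. Indeed, one can interpolate the centers of two enclosing balls along with the points.

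\begin{lemma}
\label{lem:motion}
The weak radius is the minimum radius of a motion, and the monotone radius is the minimum radius of a monotone motion. Moreover, if $\sigma$ has weak distance less than $r$ to every $\pi_i$, then there are a motion and a reparameterization $g$ such that, at all times $t$, every agent has distance less than $r$ to $\sigma(g(t))$.
\end{lemma}

The proof is in the appendix. In a motion of radius $r$, all agents stay within distance $2r$ of the first. Hence $\pi_1$ is a $2$-approximate mean in both versions. Its distances to the other curves can be computed in $O(kn^2)$ time in the weak case \cite{HR14}, and in $O(kn^2\log n)$ time in the monotone case \cite{AG95}.

\section{The Monotone Mean of Four Curves}
\label{sec:four}

We reduce from \textsc{Partition}, which is NP-hard \cite{GJ79}. The input consists of positive integers $w_1,\dots,w_m$ with sum $2W$, and the question is whether some of them sum to $W$. After scaling, we may assume that $W$ and all the $w_i$ are multiples of $m+1$.

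\subsection{Construction}

Let
\[
G=2W+2m,\qquad Z=(m+1)G,\qquad \eps=\frac{1}{Z^2},\qquad g_i=iG,\qquad h_i=iG+w_i .
\]
We use the following perturbations of four fixed points:
\begin{gather*}
a(\alpha)=\Bigl(-1,\ \frac{\eps\alpha}{10140}\Bigr),\qquad
p(g,\tau)=\Bigl(49-\frac{\eps g}{1025},\ -\frac{\eps\tau}{2460}\Bigr),\\
d^{\pm}(h)=\Bigl(40,\ \pm\Bigl(123+\frac{\eps h}{12600}\Bigr)\Bigr).
\end{gather*}
Write $a$, $p$ and $d^\pm$ for the unperturbed points, where all parameters are zero. If the parameters lie in $[0,Z]$, each perturbation has length at most $\eta=1/(500Z)$.

The instance consists of four curves $A,B,C,D$, and we use the same names for their agents. See Figure~\ref{fig:four}.
\medskip
\begin{compactitem}
\item The curve $A$ is the segment from $a(0)$ to $a(G)$. When its agent is at $a(\alpha)$, we call $\alpha$ its \emphi{value}.

\item For $i=1,\dots,m$, in this order, the curve $C$ runs through
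\[
(x_i,10),\quad (x_i,-10),\quad (-40,-y_i),\quad (-81,0),\quad (-40,y_i),
\]
where $x_i=49-\eps g_i/1025$ and $y_i=123+\eps h_i/12600$. It ends with the two vertices $(x_{m+1},10)$ and $(x_{m+1},-10)$.

\item The curves $B$ and $D$ are the mirror images of $A$ and $C$ in the $y$-axis.
\end{compactitem}
\medskip

The vertical edge of $C$ at $x_i$ is its $i$th \emphi{post}. It is directed downwards, and its points have the form $p(g_i,\tau)$. We call $\tau$ the \emphi{depth} of such a point. The vertices $(-40,-y_i)$ and $(-40,y_i)$ are the $i$th lower and upper \emphi{tips}, and the closed two-edge arc between them is the $i$th \emphi{detour}. We use the same terms for $D$, whose tips are the points $d^\pm(h_i)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.022,>=latex]
\draw[gray,dotted,thick] (24,60) circle (65);
\draw[gray,dotted,thick] (24,-60) circle (65);
\draw[blue,thick] (49,10)--(49,-10)--(-40,-123)--(-81,0)--(-40,123)--cycle;
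\draw[red,thick,dashed] (-49,10)--(-49,-10)--(40,-123)--(81,0)--(40,123)--cycle;
\draw[blue,thick,->] (-81,0)--(-61,60);
\draw[red,thick,->] (64,51)--(61,60);
\fill (0,0) circle (2.5) node[left] {\small $A,B$};
\fill (49,0) circle (2.5) node[right] {\small $p$};
\fill (40,123) circle (2.5) node[above right] {\small $d^+$};
\fill (40,-123) circle (2.5) node[below right] {\small $d^-$};
\node[blue,left] at (-81,0) {$C$};
\node[red,right] at (81,0) {$D$};
\end{tikzpicture}
\caption{The instance without its perturbations. The dotted circles have radius $65$ and pass through $a$, $p$ and $d^\pm$.}
\label{fig:four}
\end{figure}

Call a configuration \emphi{feasible} if it fits in a disk of radius $65$. We show that $\radm\le65$ exactly when the numbers can be partitioned.

\subsection{Analysis}

\subsubsection{The Geometry at a Tip}

We describe what happens when $D$ is at a tip. Every statement has a mirror image, in which $A,C,D$ are replaced by $B,D,C$.

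Let $o^\pm=(24,\pm60)$. The vectors from $o^\pm$ to $a$, $p$ and $d^\pm$ are
\[
u_a=(-25,\mp60),\qquad u_p=(25,\mp60),\qquad u_d=(16,\pm63).
\]
They have length $65$ and satisfy $169u_a+41u_p+200u_d=0$. Suppose that $A$, $C$ and $D$ are at $a+\delta_a$, $p+\delta_p$ and $d^\pm+\delta_d$, and set
\[
\Lambda^\pm=169\langle u_a,\delta_a\rangle+41\langle u_p,\delta_p\rangle+200\langle u_d,\delta_d\rangle .
\]
The denominators in the construction were chosen so that, at the points $a(\alpha)$, $p(g,\tau)$ and $d^\pm(h)$,
\begin{equation}
\label{eq:lambda}
\Lambda^-=\eps\,(\alpha-\tau+h-g),\qquad \Lambda^+=\eps\,(\tau-\alpha+h-g).
\end{equation}

\begin{lemma}
\label{lem:linear}
Fix one of the two signs.
\begin{compactenum}[(i)]
\item Every feasible configuration has $\Lambda^\pm\le0$.
\item If $\delta_a,\delta_p,\delta_d$ have length at most $\eta$ and $\Lambda^\pm\le-\eps$, then the configuration is feasible, wherever $B$ is on its segment.
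\end{compactenum}
\end{lemma}

\begin{proof}
(i) Let $o^\pm+z$ be the center of an enclosing disk of radius $65$. For $j\in\{a,p,d\}$, the Cauchy--Schwarz inequality gives $\langle u_j,u_j+\delta_j-z\rangle\le65^2$. That is, $\langle u_j,\delta_j-z\rangle\le0$. Adding these inequalities with weights $169$, $41$ and $200$ cancels $z$ and proves the claim.

(ii) Let $\kappa=\Lambda^\pm/410$. This is a weighted average of the numbers $\langle u_j,\delta_j\rangle$, so $|\kappa|\le65\eta$. Choose $z$ such that $\langle u_j,\delta_j-z\rangle=\kappa$ for $j=a$ and $j=p$. By the linear relation among the $u_j$, the same equation holds for $j=d$.

Both $|\langle u_a,z\rangle|$ and $|\langle u_p,z\rangle|$ are at most $130\eta$. Hence the coordinates of $z$ are at most $260\eta/50$ and $260\eta/120$ in absolute value, and $\|z\|<6\eta$. As $\eta^2=\eps/250000$, we get
\[
\|u_j+\delta_j-z\|^2\le65^2+2\kappa+49\eta^2\le65^2-\frac{\eps}{205}+\frac{49\eps}{250000}<65^2 .
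\]
So the disk of radius $65$ about $o^\pm+z$ contains $A$, $C$ and $D$. The distance from its center to $B$ is at most $\sqrt{23^2+60^2}+7\eta<65$.
\end{proof}

\begin{lemma}
\label{lem:exclude}
In a feasible configuration, the following hold.
\begin{compactenum}[(i)]
\item If $D$ is at a tip, then $C$ is not on a detour.
\item If $D$ is at a lower tip, then $C$ is not on an edge that enters a post.
\item If $D$ is at an upper tip, then $C$ is not on an edge that leaves a post.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) We treat an upper tip; the argument for a lower tip is its reflection in the $x$-axis. Since $\|a-d^+\|=\sqrt{16810}$ and $\eta\le0.002$, the agents $A$ and $D$ are more than $129.64$ apart. The center of the enclosing disk is therefore within $\sqrt{65^2-64.82^2}<5$ of their midpoint. So the whole disk is within distance $71$ of $\mu=(a+d^+)/2=(19.5,61.5)$.

The upper edge of a detour of $C$ lies in the halfplane $3x-y+243\le0$, whose distance from $\mu$ is $240/\sqrt{10}>75$. The lower edge is the reflection of the upper edge in the $x$-axis, so it is no closer to $\mu$.

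(ii) Consider $\Lambda^-$. The terms of $A$ and $D$ are nonnegative. If $C$ is at $(x,y)$, its term is $41\,(25(x-49)+60y)$. This is positive at every upper tip of $C$ and at the top of every post. It is thus positive on the edges between them, which Lemma~\ref{lem:linear}(i) forbids.

(iii) Consider $\Lambda^+$. The term of $D$ is nonnegative, and the term of $A$ is at least $-\eps G\ge-1$. The term of $C$ is $41\,(25(x-49)-60y)$, which exceeds $1$ at the bottom of every post and at every lower tip. Again Lemma~\ref{lem:linear}(i) applies.
\end{proof}

\subsubsection{Correctness}

\begin{lemma}
\label{lem:sound}
If there is a monotone motion of radius at most $65$, then the numbers can be partitioned.
\end{lemma}

\begin{proof}
For each $i$, choose times $t_i^-<t_i^+$ at which $D$ is at its $i$th lower and upper tips. Choose times $s_i^-<s_i^+$ for $C$ in the same way. An interval $[t_i^-,t_i^+]$ never meets an interval $[s_j^-,s_j^+]$. Otherwise one of them would contain an endpoint of the other. At that time one agent would be at a tip and the other on a detour, contrary to Lemma~\ref{lem:exclude}(i).

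Let $I$ be the set of indices $i$ for which $D$ goes first, that is, $t_i^+<s_i^-$. Fix $i\in I$. Since $[t_i^-,t_i^+]$ avoids all the intervals of $C$, there is one index $j\le i$ such that, throughout this interval, $C$ is on its $j$th post or on an edge incident to it. By Lemma~\ref{lem:exclude}, $C$ is not on the entering edge at time $t_i^-$, and not on the leaving edge at time $t_i^+$. The motion is monotone, so $C$ is on the post at both times.

Let $\tau^-\le\tau^+$ be the depths of $C$ at these two times, and let $\alpha^-$ and $\alpha^+$ be the values of $A$. Note that $h_i-g_j\ge w_i$. By Lemma~\ref{lem:linear}(i) and \eqref{eq:lambda},
\[
\alpha^+\ \ge\ \tau^++w_i\ \ge\ \tau^-+w_i\ \ge\ \alpha^-+2w_i .
\]
The value of $A$ never decreases and stays in $[0,G]$, and the intervals $[t_i^-,t_i^+]$ are disjoint. Hence $\sum_{i\in I}w_i\le G/2=W+m$. By divisibility, this sum is at most $W$.

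For $i\notin I$, the agent $C$ goes first. The mirror argument, applied to $B$, gives $\sum_{i\notin I}w_i\le W$. Thus both sums equal $W$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If the numbers can be partitioned, then there is a monotone motion of radius at most $65$.
\end{lemma}

\begin{proof}
Let $\sum_{i\in I}w_i=W$, and let $\alpha$ and $\beta$ denote the current values of $A$ and $B$. First move $C$ and $D$ to depth $0$. We proceed in rounds. At the start of round $i$, the agents $C$ and $D$ are on their $i$th posts, at depths $\alpha$ and $\beta$ respectively. For $i\in I$, the round consists of these steps.
\begin{compactenum}[(1)]
\item $C$ descends to depth $\alpha+w_i+1$.
\item $D$ walks through its lower tip to $(81,0)$.
\item $A$ increases its value by $2w_i+2$.
\item $D$ walks through its upper tip to depth $\beta$ on its next post.
\item $C$ walks through its detour to its next post, and stops at the depth given by the new value of $A$.
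\end{compactenum}
For $i\notin I$ we use the mirror image of these steps. The values never exceed $2W+2m=G$. After round $m$, all agents walk to the ends of their curves.

Split the motion into moves of a single agent along a single edge. By convexity, it suffices to check the configurations between moves. If $C$ and $D$ are both on posts, then all agents are within distance $51$ of the origin. If one of them is at $(\pm81,0)$, then all agents are within distance $43$ of $(\pm40,0)$.

The remaining configurations have an agent at a tip, and all parameters in $[0,Z]$. At the tips in steps (2) and (4), Equation~\eqref{eq:lambda} gives $\Lambda^-=-\eps$ and $\Lambda^+=-\eps$, respectively. At the two tips in step (5), the mirror image of \eqref{eq:lambda} gives $\eps(h_i-g_{i+1})=\eps(w_i-G)\le-\eps$. All four configurations are feasible by Lemma~\ref{lem:linear}(ii).
\end{proof}

\subsection{The Result}

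The curves $C$ and $D$ have $5m+2$ vertices each, and all coordinates are rationals with polynomially many bits. Lemmas~\ref{lem:motion}, \ref{lem:sound} and~\ref{lem:complete} now give the following.

\begin{theorem}
\label{thm:four}
Given four polygonal curves in the plane with rational coordinates, and a number $r$, it is NP-hard to decide whether some curve has monotone Fr\'echet distance at most $r$ to all four. This holds even if two of the curves are segments.
\end{theorem}

Repeating a curve extends the theorem to every fixed $k\ge4$.

\section{Algorithms for the Monotone Mean}
\label{sec:algs}

In this section we use a real RAM that solves semialgebraic problems of constant size in constant time.

A \emphi{facet} is a $(k-1)$-dimensional face shared by two cells. On a facet, one agent is fixed at a vertex, and we call this agent the \emphi{direction} of the facet. Given a monotone motion, pick for each inner vertex a time at which it is visited, and sort these times, breaking ties arbitrarily. This gives a sequence of cells, each entered from the previous one through a facet. It also gives points $q_1\le q_2\le\cdots$ on these facets, where $\le$ compares parameters coordinatewise.

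Fix $r$, and assume that the initial and final configurations have radius at most $r$. A \emphi{chain} is a sequence as above that starts in the first cell and whose points all have radius at most $r$. By convexity, $\radm\le r$ if and only if some chain reaches the last cell.

\subsection{Three Curves}

For $K\subseteq\R^2$, let $\up(K)=\{q : q\ge q'\text{ for some }q'\in K\}$.

\begin{lemma}
\label{lem:up}
Let $U=\up(U)$ be closed and convex, let $K$ be compact and convex, and suppose that $R=U\cap K$ is not empty. Let $x_0$ and $y_0$ be the minima of the two coordinates over $R$, and let $Q=\up(\{(x_0,y_0)\})$. Then $\up(R)=U\cap\up(K)\cap Q$.
\end{lemma}

\begin{proof}
The left side is clearly contained in the right side. Let $q$ belong to the right side, and let $u,v\in R$ attain $x_0$ and $y_0$. We are done if $u\le q$ or $v\le q$. Otherwise, $u$ lies in the closed upper left quadrant at $q$, and $v$ in the closed lower right one. The segment $uv\subseteq R$ then has a point $w$ on the vertical line through $q$.

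If $w\le q$, we are done. If not, $w$ lies in the closed upper right quadrant. Since $q\in\up(K)$, the set $K$ also meets the closed lower left quadrant. A convex set that meets all four closed quadrants at $q$ contains $q$. Hence $q\in U\cap K=R$.
\end{proof}

\paragraph{Algorithm.}
Let $k=3$, so that facets are rectangles. For a facet $f$ and one of its two free coordinates $c$, let $\ell(f,c)$ be the minimum of coordinate $c$ over the points of $f$ that end a chain. It is $\infty$ if there are none. We compute these numbers.

Suppose that a chain enters a cell at $q\in f$ and leaves it at $q'\in f'$, where $f$ and $f'$ have different directions. In those two coordinates, $q\le q'$ holds automatically. The only constraint is on the third coordinate $c$. Thus, when the direction changes, the single number $\ell(f,c)$ tells us everything about the past.

Break each chain into maximal runs of parallel facets, and process the cells in topological order. For each cell, each exit facet $f_1$, and each entry facet $f$ of a different direction, consider the run $f_1,f_2,\dots$ of consecutive parallel facets. Identify these facets with a common rectangle in $\R^2$. Let $K_j$ be the convex set of points of $f_j$ with radius at most $r$, and let $U_0$ be the halfplane in which coordinate $c$ is at least $\ell(f,c)$. For a run that leaves the first cell, let $U_0=\R^2$. The points of $f_j$ that the run can reach form the set
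\[
R_j=U_{j-1}\cap K_j,\qquad\text{where } U_j=\up(R_j)\text{ for }j\ge1.
\]
For $j=1,2,\dots$, we compute the two coordinate minima of $R_j$ and use them to update $\ell(f_j,\cdot)$. We stop if $R_j$ is empty.

\paragraph{Analysis.}
When a cell is processed, all runs that end at its entry facets have been handled, so the values $\ell(f,c)$ that it uses are correct. By Lemma~\ref{lem:up} and induction, $R_j$ is the intersection of $O(n)$ known convex sets of constant description complexity. Minimizing a coordinate over it is an LP-type problem of constant dimension, and takes $O(n)$ expected time \cite{MSW96}. There are $O(n^3)$ runs, each of length at most $n$. This proves the following.

\begin{theorem}
\label{thm:three}
Given three polygonal curves in $\R^d$ with at most $n$ edges each, and a number $r$, one can decide whether $\radm\le r$ in $O(n^5)$ expected time on the real RAM.
\end{theorem}

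With four curves, two coordinates survive a change of direction, and they can be traded against each other. These are the two counters of Section~\ref{sec:four}.

\subsection{Approximation}

Rounding the points of a chain gives an approximation scheme. The details are in the appendix.

\begin{lemma}
\label{lem:apx}
For fixed $k\ge3$ and any $\eps\in(0,1)$, a $(1+\eps)$-approximate monotone mean curve can be computed in $O(n^k/\eps^{2k-1})$ time.
\end{lemma}

\section{Simulating Formulas by Weak Motions}
\label{sec:sim}

Let $k\ge2$ and $N\ge1$. We call $0,1,\dots,N$ \emphi{states}. A \emphi{clause} is a tuple $(C_1,\dots,C_k)$ of sets of states. A vector $s\in\{0,\dots,N\}^k$ satisfies it if $s_i\in C_i$ for some $i$. A \emphi{formula} $\Phi$ is a list of $m$ clauses, and a vector is \emphi{valid} if it satisfies all of them. A \emphi{route} is a sequence of valid vectors from $(0,\dots,0)$ to $(N,\dots,N)$ in which consecutive vectors differ by at most $1$ in every coordinate.

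We build $k$ curves whose weak radius reveals whether $\Phi$ has a route. The difficulty is that a clause involves all $k$ agents, while the radius of a planar point set is determined by three of its points. We overcome this by making the agents wait for one another around a cycle. An agent that satisfies the clause does not have to wait. If there is no such agent, they deadlock.

\subsection{Construction}

Place \emphi{columns} at $x=0,10,20,\dots,X$. From left to right, they are:
\begin{compactitem}
\item the \emph{home} column;
\item for each agent, $\lceil\log_2(N+1)\rceil$ \emph{label} columns;
\item a \emph{station};
\item for each clause, $k$ \emph{gates}, numbered $1,\dots,k$, followed by a station;
\item the \emph{far} column.
\end{compactitem}
The slab between the two stations that enclose the gates of a clause is the \emphi{block} of that clause.

We describe a curve by the sequence of adjacent columns that it visits. At a label column or gate with abscissa $x$, the curve runs horizontally over $[x-4,x+4]$, at a \emphi{height} of $-2$, $0$ or $2$. At any other column it has the vertex $(x,0)$. Consecutive pieces are joined by segments.

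The \emphi{track} $T_i(a)$ of agent $i$ and state $a$ leads from the home column to the far column. In the label columns of agent $i$, it spells $a$ in binary, using the heights $\pm2$. In the other label columns it has height $0$. It then crosses each block three times: rightwards, leftwards, and rightwards again. We call these crossings \emphi{phases} $1$, $2$ and $3$. Its height at gate $j$ of the clause $(C_1,\dots,C_k)$ is
\[
\begin{cases}
+2 & \text{if $j=i$, the phase is $2$, and $a\notin C_i$,}\\
-2 & \text{if $j\equiv i-1 \pmod k$ and the phase is $1$ or $2$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\emphi{Loop} $a$ of agent $i$ is $T_i(a)$ followed by its reversal. The curve $\pi_i$ is the concatenation of the loops $0,1,\dots,N$. Indices of agents are taken modulo $k$.

\subsection{Analysis}

\begin{lemma}
\label{lem:yes}
If $\Phi$ has a route, then there is a motion in which the agents always lie on a vertical segment of length $2$.
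\end{lemma}

\begin{proof}
We keep all agents at a common abscissa. Heights change linearly between columns, so it suffices that the heights $+2$ and $-2$ never occur together at a column. This is clear at the label columns.

Let $s$ be valid. We claim that the agents can traverse the tracks $T_i(s_i)$ together. Consider a block, and choose $j$ with $s_j\in C_j$. First, all agents cross the block in phase $1$. Then the agents $j,j-1,\dots,j-k+1$ take turns. In a turn, everybody walks to the left station and back. The agent whose turn it is does so along its phases $2$ and $3$, and the others retrace their current phase.

Height $+2$ occurs only at gate $i$ during the turn of agent $i$, and only for $i\ne j$. The only agent that can have height $-2$ at that gate is $i+1$. But this agent has already had its turn, so it is in phase $3$. After the last turn, all agents are at the end of phase $3$. This proves the claim.

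At the far column, each agent may choose either half of its loop, and the agents can return by reversing the traversal. So agent $i$ can start at either end of loop $s_i$ and finish at either end. Loops whose numbers differ by at most $1$ have a common end. Performing one such round trip for each vector of the route gives the motion.
\end{proof}

For the converse, an \emphi{escort} of a motion is a continuously moving point $z(t)=(z_x(t),z_y(t))$ whose coordinates always differ from those of every agent by less than $2$. A \emphi{trip} is a connected component of $\{t : z_x(t)>2\}$ during which some agent visits the far column.

Since $z_x<2$ at times $0$ and $1$, a trip is an open interval with $z_x=2$ at both ends. By uniform continuity there are finitely many trips. Every visit to the far column happens during a trip. During a trip no agent is at the home column, so each agent $i$ stays on a single loop $s_i$. We call $s$ the \emphi{vector} of the trip.

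\begin{lemma}
\label{lem:no}
For any motion with an escort, the vectors of the trips, in order, form a route.
\end{lemma}

\begin{proof}
Between consecutive trips, no agent passes the midpoint of a loop, since that point is on the far column. Hence consecutive vectors differ by at most $1$ in each coordinate. For the same reason, the first vector is $(0,\dots,0)$ and the last is $(N,\dots,N)$.

Suppose that the vector $s$ of some trip violates a clause. Identify the two halves of each loop, so that agent $i$ moves continuously on $T_i(s_i)$ during the trip. At the start of the trip all agents have $x<4$, and at some later time they all have $x>X-4$. Thus every agent passes through all three phases of the block of this clause.

Let $t_i$ be the first time in the trip at which agent $i$ is at the center of gate $i$ in phase $2$. Its height there is $+2$, because $s_i\notin C_i$. Choose $i$ with $t_i$ minimum. At time $t_i$, agent $i+1$ has not reached phase $3$. Its abscissa differs from that of agent $i$ by less than $4$, so it is at gate $i$, in phase $1$ or $2$. Its height is therefore $-2$. No escort can be within less than $2$ of both heights, a contradiction.
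\end{proof}

\begin{lemma}
\label{lem:count}
Suppose that every route contains at least $L$ distinct vectors. Then any polygonal curve $\sigma$ with weak distance less than $2$ to all of $\pi_1,\dots,\pi_k$ has at least $L/2$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:motion}, there is a motion with an escort of the form $\sigma(g(t))$. Both endpoints of $\sigma$ have $x<2$. So each maximal arc of $\sigma$ in the halfplane $x>2$ has both ends on the line $x=2$, and contains a vertex of $\sigma$.

During a trip, the escort stays on one such arc. It starts from an end of the arc, and covers the arc at least up to the first point with $x=X-2$. Consider the first point at which the arc, followed from that end, meets a given label column of agent $i$. When the escort is there, agent $i$ has height $\pm2$, and $z_y$ has the same sign. Thus the arc and the choice of its end determine every bit of the vector of the trip.

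Each arc therefore serves at most two distinct vectors. The claim follows from Lemma~\ref{lem:no}.
\end{proof}

\subsection{The Result}

A motion of radius less than $2$ has an escort, namely the center of the smallest enclosing disk. The three lemmas thus yield the following.

\begin{theorem}
\label{thm:sim}
Let $\Phi$ be a formula with $m$ clauses over $\{0,\dots,N\}^k$. There are $k$ planar curves with integer coordinates and $O(Nk(m+\log(N+1)))$ vertices each, constructible in time linear in their size, with these properties.
\begin{compactenum}[(i)]
\item If $\Phi$ has a route, then $\radw\le1$. Otherwise, $\radw\ge2$.
\item If every route has at least $L$ distinct vectors, then every polygonal curve with weak distance less than $2$ to all $k$ curves has at least $L/2$ vertices.
\end{compactenum}
\end{theorem}

\section{Applications}
\label{sec:apps}

We use the following observation twice. Suppose that the states are split into $q$ classes, and that membership in a set $V$ of vectors depends only on the classes of the coordinates. Then $V$ is the set of valid vectors of a formula with at most $q^k$ clauses, one for each excluded tuple of classes.

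\subsection{The Size of the Mean Curve}

Let $N$ be a multiple of $4$, and write $\mathbf{0}$ and $\mathbf{N}$ for the two constant vectors. Define a snake by $V_1=\{0,\dots,N\}$ and
\[
V_{j+1}=\{(s,a): s\in V_j,\ a\text{ even}\}\ \cup\ \{(\mathbf{N},a): a\equiv1 \bmod 4\}\ \cup\ \{(\mathbf{0},a): a\equiv3\bmod 4\}.
\]
By induction, $V_{j+1}$ contains a route, which traverses $V_j$ once in each even layer. Conversely, any route in $V_{j+1}$ visits all the odd layers. Its projection to $V_j$ therefore travels between $\mathbf{0}$ and $\mathbf{N}$ at least $N/2$ times.

It follows that a shortest route in $V_k$ has at least $(N/2)^k$ steps, so every route has at least that many distinct vectors. For fixed $k$, the observation describes $V_k$ by $O(1)$ clauses. Theorem~\ref{thm:sim} gives curves with $O(N\log N)$ vertices, and we obtain the following.

\begin{theorem}
\label{thm:size}
For every fixed $k\ge2$ and all large $n$, there are $k$ planar curves with at most $n$ edges each and $\radw\le1$, such that every polygonal curve with weak distance less than $2$ to all of them has $\Omega((n/\log n)^k)$ vertices.
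\end{theorem}

\subsection{Computing the Value}

SETH implies that, for every $\gamma>0$, satisfiability of a CNF formula $\psi$ with $v$ variables cannot be decided in $2^{(1-\gamma)v}|\psi|^{O(1)}$ time. We use the split-and-list method of Williams \cite{Wil05}. Pad $v$ to a multiple of $k$, split the variables into $k$ equal groups, and let $N=4\cdot2^{v/k}$. For agent $i$, the states $4u-3,\dots,4u$ stand for the $u$th assignment to group $i$. State $0$ also stands for the first assignment.

Let $S$ be the set of vectors that stand for satisfying assignments of $\psi$. It is described by one clause for each clause of $\psi$. Define two interleaved combs
\begin{align*}
E_0&=\{s: s_2=0\}\cup\{s: s_1\equiv0\bmod4,\ s_2\le N-2\},\\
E_1&=\{s: s_2=N\}\cup\{s: s_1\equiv2\bmod4,\ s_2\ge2\}.
\end{align*}
Each comb is connected, $E_0$ contains $\mathbf{0}$, and $E_1$ contains $\mathbf{N}$. No step leads from one comb to the other. If $S$ is not empty, it contains a box $\prod_i\{4u_i-3,\dots,4u_i\}$, and such a box meets both combs. Hence $E_0\cup E_1\cup S$ contains a route if and only if $\psi$ is satisfiable.

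For fixed $k$, the set $E_0\cup E_1$ needs $O(1)$ clauses. The disjunction of two clauses is a clause, so by distributivity $E_0\cup E_1\cup S$ needs $O(|\psi|)$ clauses. Theorem~\ref{thm:sim} gives curves with $n=2^{v/k}|\psi|^{O(1)}$ edges. For $0<\delta\le1$, an $O(n^{k-\delta})$ time algorithm would thus decide $\psi$ in $2^{(1-\delta/k)v}|\psi|^{O(1)}$ time.

\begin{theorem}
\label{thm:seth}
Assume SETH, and fix $k\ge2$ and $\delta>0$. No $O(n^{k-\delta})$ time algorithm distinguishes $\radw\le1$ from $\radw\ge2$ for $k$ planar curves with at most $n$ edges each.
\end{theorem}

\subsection{Many Curves}

Gopalan \emph{et al.}~\cite{GKMP09} proved that the following problem is PSPACE-complete. Given a CNF formula $\psi$ and two satisfying assignments $\alpha$ and $\beta$, decide whether $\alpha$ can be turned into $\beta$ by flipping one variable at a time, with $\psi$ satisfied throughout.

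Take $N=2$, one agent for each variable, and one more agent called the switch. For variable $i$, state $0$ means the value $\alpha_i$, state $2$ means the opposite value, and state $1$ means that the variable is undecided. The formula $\Phi$ has two kinds of clauses.
\begin{compactitem}
\item For each clause of $\psi$: some decided variable satisfies it, or the switch is in state $2$.
\item For each variable $i$: it has the value $\beta_i$, or the switch is not in state $1$.
\end{compactitem}

Suppose that $\alpha$ can be turned into $\beta$. Keep the switch at $0$, and perform each flip by passing through state $1$. The intermediate vector is valid, because a clause that holds both before and after a flip is satisfied by another variable. (We may assume that no clause contains a variable together with its negation.) Then move the switch to $1$ and on to $2$. Finally, move all the other agents to $2$. This is a route.

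Conversely, consider a route up to the first vector in which the switch is in state $1$. Each of these vectors describes a subcube of satisfying assignments, and consecutive subcubes intersect. The first subcube is $\{\alpha\}$ and the last is $\{\beta\}$. Hence $\alpha$ can be turned into $\beta$.

Recall that a curve is \emphi{$c$-packed} if its length inside any disk of radius $\rho$ is at most $c\rho$. Each of our curves consists of six copies of tracks, so it covers almost every abscissa at most $18$ times. Its slopes are at most $2$ in absolute value. Its length in such a disk is thus at most $18\cdot\sqrt5\cdot2\rho<81\rho$.

It remains to place the problem in PSPACE. By \cite{HR14}, $\radw\le r$ if and only if the start and the end are joined by a sequence of incident faces of the product complex, each containing a configuration of radius at most $r$. A face has a description of polynomial length. It contains such a configuration if and only if the $r$-neighborhoods of $k$ given points or segments intersect. By Helly's theorem it suffices to test all triples, which takes polynomial time. So the sequence can be guessed in polynomial space, and Savitch's theorem applies.

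\begin{theorem}
\label{thm:pspace}
Given a set of planar polygonal curves with rational coordinates and a rational $r$, deciding whether $\radw\le r$ is PSPACE-complete. It is PSPACE-hard to distinguish $\radw\le1$ from $\radw\ge2$, even if all the curves are $81$-packed.
\end{theorem}

\begin{remark}
These results also account for the bound $O((c/\eps)^{k-1}n\log n)$ of \cite{HR14}. By Theorem~\ref{thm:pspace}, the dependence on $k$ cannot be made polynomial, even for constant $c$ and $\eps<1$, unless $\mathrm{P}=\mathrm{PSPACE}$. Every curve with $n$ edges is $2n$-packed. So, by Theorem~\ref{thm:seth}, the exponent $k-1$ of $c$ cannot be lowered under SETH.
\end{remark}

\begin{remark}
Theorems~\ref{thm:seth} and~\ref{thm:pspace} give the same hardness for minimizing the largest pairwise distance in a motion. If there is a route, this distance is at most $2$ by Lemma~\ref{lem:yes}. If it is less than $4$ in some motion, then the center of the bounding box of the agents is an escort, and Lemma~\ref{lem:no} gives a route.
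\end{remark}

\section{Conclusions}

For the weak mean curve, searching the product complex is essentially optimal, unless one settles for the trivial factor $2$. For the monotone mean curve, convexity within cells does not lead to an efficient exact algorithm beyond three curves.

\paragraph{Monotonicity.}
Our reduction uses disks that are determined by three agents, so it says nothing about costs that are a maximum of pairwise terms. We also do not know whether the problem is strongly NP-hard for a fixed number of curves. The algorithm for three curves may produce algebraic numbers of high degree, and its bit complexity remains open.

\paragraph{Running Time.}
The simulation uses one coordinate to synchronize the agents and another to create conflicts between them. It leaves open the complexity of the weak mean of many curves on the line.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:motion}]
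In a motion of radius $r$, the center of the smallest enclosing ball moves continuously. It traces a curve with weak distance at most $r$ to every $\pi_i$. If the motion is monotone, the same bound holds for the monotone distance.

Conversely, suppose that $\|\pi_i(f_i(t))-\sigma(g_i(t))\|<r$ for all $i$ and $t$. By uniform continuity, we may take all the $g_i$ to be piecewise linear. The mountain climbing theorem \cite{Whi66} states that, for piecewise linear reparameterizations $g$ and $g'$, there are piecewise linear reparameterizations $e$ and $e'$ with $g\circ e=g'\circ e'$. By induction, there are $e_1,\dots,e_k$ such that all the maps $g_i\circ e_i$ equal one map $g$. The maps $f_i\circ e_i$ form the required motion. In the monotone case, perturb each $g_i$ to be strictly increasing and take $e_i=g_i^{-1}$.

It remains to show that the minimum is attained. Given a motion, go straight from its start to its last point in the first cell. Unless this is the end, the motion has later points in another cell that contains this point. Go straight to its last point in that cell, and continue in the same way. This preserves monotonicity, does not increase the radius, and uses each cell at most once. There are finitely many such sequences of cells, and for each of them the breakpoints range over a compact set.
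\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apx}]
Compute the largest monotone distance $R$ from $\pi_1$ to another curve, so that $R/2\le\radm\le R$. If $R=0$, return $\pi_1$. Otherwise, try the $O(1/\eps)$ values $r=(1+\eps)^jR/2$, for $j\ge0$, up to the first one that exceeds $R$.

For a given $r$, place marks on every edge at spacing $\eps r$, and also at its endpoints. Build a directed graph whose nodes are the start, the end, and those configurations on facets that have all agents at marks. Keep only nodes of radius at most $(1+\eps)r$. On a facet, one agent is at a fixed vertex and the others must be within distance $4r$ of it. So each facet has $O(1/\eps^{k-1})$ nodes, and only the relevant marks need to be generated. Join $q$ to $q'$ if they lie in a common cell and $q\le q'$. The graph has size $O(n^k/\eps^{2k-2})$.

By convexity, a path from the start to the end gives a monotone motion of radius at most $(1+\eps)r$. Joining the centers of the enclosing balls of its nodes gives a polygonal curve within this distance of every $\pi_i$.

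Conversely, if $\radm\le r$, take a chain and round each agent back to the nearest mark. This preserves order and facets, and increases radii by at most $\eps r$. So such a path exists. The first value of $r$ that succeeds therefore gives a $(1+\eps)^2$-approximation, and rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
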